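\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gotM}{\mathfrak{m}}
\newcommand{\gotN}{\mathfrak{n}}
\newcommand{\gotS}{\mathfrak{s}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Hardness of decomposition]{Hardness of decomposition in the ring of representations of non-Archimedean $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_1,\pi_2,\sigma$ be irreducible smooth representations of $p$-adic general linear groups, given by their multisegments. We prove that it is $\NP$-hard to decide whether $\sigma$ is a composition factor of the parabolic induction $\pi_1\times\pi_2$, and $\shP$-hard to compute its multiplicity. Both statements hold already when all three representations are $\square$-irreducible.

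We also prove that the values at $1$ of the Kazhdan--Lusztig polynomials of symmetric groups are $\shP$-hard to compute, and that so are the multiplicities above when all three representations are irreducible products of Speh representations.

The proofs rest on exact decomposition rules for three families of products. These express multiplicities as counts of satisfying assignments, of tilings by Young diagrams, and of spin configurations.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field, and let $\R$ be the sum over $n\geq0$ of the Grothendieck groups of finite-length smooth complex representations of $GL_n(F)$. Parabolic induction $\pi_1\times\pi_2$ makes $\R$ a commutative ring. The set $\irr$ of irreducible representations is a basis of $\R$, indexed by multisegments \cite{Zel}. The \textit{decomposition problem} asks for the structure constants of this basis: \textit{given $\pi_1,\pi_2,\sigma\in\irr$, decide whether $\sigma$ is a composition factor of $\pi_1\times\pi_2$, and find its multiplicity $m(\sigma,\pi_1\times\pi_2)$.}

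The same numbers describe induction for affine Hecke algebras of type $A$, tensor products of simple modules of $U_q(\widehat{\mathfrak{sl}}_N)$ for large $N$, and products in the dual canonical basis of type $A$ at $q=1$ (see \cite{LNT} and the introduction of \cite{Gu1}). They can be written as alternating sums of exponentially many products of Kazhdan--Lusztig values, and much work has aimed at replacing these sums by direct rules.

Such rules exist in special cases. Leclerc \cite{Lec} and Tadi\'c \cite{Ta2} decomposed certain products of two evaluation modules and of two Speh representations, respectively. Gurevich \cite{Gu1} showed that a product of two ladder representations is multiplicity-free. He proposed an easily checked description of its factors, and proved it in \cite{Gu2}. For more general factors the progress concerns irreducibility and socles \cite{LM2,LM3}. Recently Droschl \cite{Dr} determined the socle of $\pi_1\times\pi_2$ whenever $\pi_1$ corresponds to a rigid component of Lusztig's nilpotent variety, as conjectured by Lapid and M\'inguez. The answer can be computed by a fast randomized algorithm \cite[\S2]{LM3}.

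The hope expressed in \cite{Gu1} is that direct methods may circumvent the complexity of Kazhdan--Lusztig polynomials, although a general rule is regarded there as out of reach. Some optimism is suggested by the Littlewood--Richardson coefficients. Their positivity can be decided in polynomial time \cite{MNS}, even though computing them is $\shP$-hard for partitions written in binary \cite{Nar}. The positivity of Kronecker coefficients, in contrast, is $\NP$-hard \cite{IMW}. We show that the decomposition problem is of the second kind. We know of no earlier hardness result for it, or for Kazhdan--Lusztig polynomials of symmetric groups.

\subsection*{Results}
All inputs are written in unary. Thus ``polynomial time'' means polynomial in $n$, for representations of $GL_n(F)$ or for permutations in $S_n$. All the representations that we construct have Iwahori-fixed vectors. Recall that $\pi$ is \textit{$\square$-irreducible} if $\pi\times\pi$ is irreducible.

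\begin{theorem}[Corollary \ref{cor-np}]\label{main-1}
It is $\NP$-hard to decide whether $\sigma$ is a composition factor of $\pi_1\times\pi_2$, and it is $\shP$-hard to compute $m(\sigma,\pi_1\times\pi_2)$. Both statements remain true when $\pi_1$, $\pi_2$ and $\sigma$ are all $\square$-irreducible.
\end{theorem}

Hence, unless $\Poly=\NP$, no description of the composition factors of $\pi_1\times\pi_2$ can be checked in polynomial time, and the multiplicities cannot be approximated in polynomial time within any factor. In the language of quantum groups, this applies to the product of two cluster monomials, and to the tensor product of two real simple modules.

Our second result concerns the multiplicities in standard modules.

\begin{theorem}[Corollary \ref{cor-kl}]\label{main-2}
It is $\shP$-hard to compute the value $P_{x,w}(1)$ of the Kazhdan--Lusztig polynomial of two given permutations $x,w\in S_n$.
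\end{theorem}

By the Kazhdan--Lusztig conjecture, the same then holds for the composition multiplicities of Verma modules of $\mathfrak{gl}_n$. The proof goes through a positive formula (Theorem \ref{thm-tilings}): for any finite $D\subseteq\Z^2$, certain weighted counts of tilings of $D$ by Young diagrams are Kazhdan--Lusztig values.

The third result shows that counting remains hard for representations built from the simplest ladders.

\begin{theorem}[Corollary \ref{cor-speh}]\label{main-3}
It is $\shP$-hard to compute $m(\sigma,\pi_1\times\pi_2)$ when each of $\pi_1,\pi_2,\sigma$ is an irreducible product of unitary Speh representations twisted by characters $|\det|^s$, $s\in\{0,\pm\frac12,\pm1\}$.
\end{theorem}

These counting bounds are sharp: all the numbers above can be computed in polynomial time with a $\shP$ oracle (Proposition \ref{prop-upper}). Our results do not exclude a positive combinatorial formula whose terms are hard to find, and they leave open the case of a product of three ladder representations.

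The method is to expand classes in $\R$ as Laurent polynomials in a commuting family of Speh representations. A multiplicity is bounded by one coefficient of this expansion, much as it is bounded by the multiplicity of an indicator representation in \cite{Gu1}. We find situations in which the bound is attained and the coefficient is still an arbitrary planar counting problem.

The expansion itself is known. It is the truncated $q$-character of Hernandez and Leclerc \cite{HL2}. The cluster variables of Section \ref{sect-np} are of the kind that appears for bipartite quivers in \cite{HL1,Nak}. Lemma \ref{lem-read} is an easy case of the proper Laurent monomial property \cite{CL}. Section \ref{sect-net} uses two standard tools of counting complexity, interpolation \cite{Vad} and local changes of basis \cite{Val}.

\subsection*{Paper structure}
Section \ref{sect-nota} collects the results that we quote. Section \ref{sect-tools} constructs the Laurent expansion, gives two ways of reading multiplicities from it, and proves the upper bound. Section \ref{sect-np} proves Theorem \ref{main-1}. Section \ref{sect-net} isolates a hard counting problem on the square grid, which is applied to Kazhdan--Lusztig polynomials in Section \ref{sect-kl} and to Speh representations in Section \ref{sect-speh}.

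\section{Notation and preliminaries}\label{sect-nota}

\subsection{Multisegments}
We work on the supercuspidal line of the trivial character of $F^\times$. A segment is an interval of integers $[a,b]$ with $a\leq b$, and a multisegment is a finite formal sum of segments. We write $L(\gotM)$ for the irreducible representation attached to $\gotM$ by the Langlands classification, and $M(\gotM)$ for the standard module. We use the same symbol for a representation and for its class in $\R$. Thus $M(\gotM)=\prod_i L(\Delta_i)$ for $\gotM=\sum_i\Delta_i$. We put $L([a,a-1])=1$, and $L([a,b])=0$ for $b<a-1$.

An \textit{elementary operation} replaces $[a,b]+[a',b']$, where $a<a'\leq b+1$ and $b<b'$, by $[a,b']+[a',b]$. By \cite{Zel}, the classes $L([a,b])$ are algebraically independent, $L(\gotM)$ occurs once in $M(\gotM)$, and the composition factors of $M(\gotM)$ are the $L(\gotN)$ with $\gotN$ obtained from $\gotM$ by elementary operations.

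Suppose that $\gotM$ has beginnings $\lambda_1\leq\dots\leq\lambda_k$ and ends $\mu_1\leq\dots\leq\mu_k$. Then $\gotM$ and any such $\gotN$ have the form $\sum_i[\lambda_i,\mu_{x(i)}]$ and $\sum_i[\lambda_i,\mu_{w(i)}]$. Choose $x,w\in S_k$ of maximal length in their double cosets under the stabilizers of $\mu$ and $\lambda$. These permutations are found in polynomial time, and
\begin{equation}\label{eq-kl}
m(L(\gotN),M(\gotM))=P_{x,w}(1).
\end{equation}
See \cite{Hen}, or \cite[\S3.3]{Gu1}.

\subsection{Ladder and Speh representations}
If $a_1<\dots<a_k$ and $b_1<\dots<b_k$, then $L(\sum_i[a_i,b_i])$ is a \textit{ladder representation}. Its class is given by Tadi\'c's determinantal formula \cite{LM1}:
\begin{equation}\label{eq-det}
L\Big(\sum_i[a_i,b_i]\Big)=\det\big(L([a_i,b_j])\big)_{i,j=1}^k .
\end{equation}

Let $p=(a,b)$ be a pair of positive integers and let $t\equiv a+b \pmod 2$. We write $U(p,t)$ for the ladder representation given by $b$ consecutive translates of a segment with $a$ points, whose union is centered at $t/2$. It is a unitary Speh representation twisted by $|\det|^{t/2}$. Put $e_1=(1,0)$ and $e_2=(0,1)$. Dodgson's identity, applied to \eqref{eq-det}, gives the well-known relation
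\begin{equation}\label{eq-T}
U(p,t-1)\,U(p,t+1)=U(p-e_1,t)\,U(p+e_1,t)+U(p-e_2,t)\,U(p+e_2,t)
\end{equation}
for $a,b\geq2$ and $t\not\equiv a+b\pmod 2$.

A product of Speh representations is irreducible if every two of its factors have an irreducible product \cite{LNT}. For $p=(a,b)$ and $p'=(a',b')$, the product $U(p,t)\times U(p',t')$ is irreducible whenever
\begin{equation}\label{eq-irr}
|t-t'|\leq|a-a'|+|b-b'| .
\end{equation}
See \cite{Ta1,LM2}.

\subsection{Cluster monomials}\label{sect-cluster}
Fix $r\geq1$ and let $\mathcal{T}=\{(a,b)\in\Z^2:1\leq a\leq b\leq r\}$. We identify the points of $\mathcal{T}$ with segments, and view multisegments as functions on $\mathcal{T}$. Let $\R_\mathcal{T}$ be the ring generated by the $L([a,b])$ with $(a,b)\in\mathcal{T}$. For $p=(a,b)\in\mathcal{T}$ put
\[
\gotS(p)=[1,b-a+1]+[2,b-a+2]+\dots+[a,b],\qquad x_p=L(\gotS(p)).
\]
We also put $x_p=1$ if $a=0$ or $b=a-1$. Let
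\[
d_1=(1,0),\quad d_2=(0,1),\quad d_3=(-1,-1),\qquad A_p=\prod_{i=1}^3x_{p-d_i},\quad B_p=\prod_{i=1}^3x_{p+d_i}.
\]

Send $L([a,b])$ to the matrix entry in position $(a,b+1)$. This identifies $\R_\mathcal{T}\otimes\mathbb{C}$ with the coordinate ring of the upper unitriangular group of size $r+1$, and the irreducible classes with the dual canonical basis \cite{LNT}. By \eqref{eq-det} the $x_p$ become flag minors. They form the standard initial cluster of this ring \cite{BFZ,GLS}. The variable $x_{(a,b)}$ is frozen if $b=r$, the arrows of the quiver are $p\to p+d_i$, and the exchange relations are
\[
x_p\,x'_p=A_p+B_p .
\]
Cluster monomials belong to the dual canonical basis \cite{KKKO,Qin}. Since their squares are cluster monomials too, we have the following.

\begin{theorem}[Kang--Kashiwara--Kim--Oh, Qin]\label{thm-kkko}
Every cluster monomial in $\R_\mathcal{T}$ is the class of a $\square$-irreducible representation.
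\end{theorem}

\subsection{Complexity}\label{sect-compl}
We understand $\NP$-hardness with respect to polynomial-time many-one reductions, and $\shP$-hardness with respect to polynomial-time Turing reductions. We need three facts.

\begin{enumerate}
\item[(C1)] A \textit{planar one-in-three formula} is a set of clauses, each consisting of three literals in distinct variables, whose variable--clause incidence graph is planar. A \textit{solution} makes exactly one literal true in each clause. The existence of a solution is $\NP$-complete \cite{DF}, and counting the solutions is $\shP$-complete \cite{HMRS}.
\item[(C2)] Counting the independent sets (equivalently, the vertex covers) of a planar $3$-regular graph is $\shP$-complete \cite{XZZ}.
\item[(C3)] A planar graph with $s$ vertices, all of degree at most $3$, can be drawn in polynomial time in a square grid of side $O(s)$, with its edges drawn as internally disjoint grid paths \cite{TT}.
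\end{enumerate}

\section{Main Problem and Tools}\label{sect-tools}

\subsection{A Laurent expansion}
Let $Y_p$, $p\in\mathcal{T}$, be indeterminates, and put $Y_{a,a-1}=1$. Write $Y^\gotM=\prod_pY_p^{\gotM(p)}$. For $(a,b)\in\mathcal{T}$ with $b<r$ put
\[
y_{a,b}=\frac{Y_{a,b+1}\,Y_{a+1,b}}{Y_{a,b}\,Y_{a+1,b+1}} .
\]
These monomials are multiplicatively independent, because $Y_{a+1,b+1}$ is the only variable in $y_{a,b}$ with the largest sum of indices. For a set $D$ of points we write $y^D=\prod_{p\in D}y_p$.

A \textit{Young diagram with corner $c\in\Z^2$} is a finite subset of $c-\Z_{\geq0}^2$ which contains, along with any point $p$, all the points between $p$ and $c$ in the coordinatewise order. Define a ring homomorphism $\chi:\R_\mathcal{T}\to\Z[Y_p^{\pm1}]$ by
\begin{equation}\label{eq-chi}
\chi(L([a,b]))=Y_{a,b}\sum_\lambda y^\lambda .
\end{equation}
Here $\lambda$ runs over the Young diagrams with corner $(a-1,b-1)$ contained in the rectangle $[1,a-1]\times[a-1,b-1]$, including the empty one.

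\begin{lemma}\label{lem-chi}
\begin{enumerate}
\item We have $\chi(x_p)=Y^{\gotS(p)}$ for all $p\in\mathcal{T}$.
\item For every $\gotM$, the quotient $\chi(L(\gotM))/Y^\gotM$ is a polynomial in the $y_p$ with constant term $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider lattice paths from $(a,a-1)$ to $(0,b)$. The allowed steps, for $i\geq1$, are $(i,j)\to(i,j+1)$ with weight $Y_{i,j+1}/Y_{i,j}$ and $(i,j)\to(i-1,j)$ with weight $1$. A path that passes from row $i+1$ to row $i$ in column $c_i$, for $1\leq i<a$, corresponds to the diagram $\lambda=\{(i,j):c_i\leq j<b\}$. The product of the $y_{i,j}$ along each row telescopes, and shows that the weight of the path is $Y_{a,b}\,y^\lambda$. So \eqref{eq-chi} is the sum of the weights of all the paths.

By \eqref{eq-det} and the Lindstr\"om--Gessel--Viennot lemma, $\chi(x_{(a,b)})$ is the weighted sum over families of disjoint paths from $(i,i-1)$ to $(0,b-a+i)$, $1\leq i\leq a$. Induction on $i$ shows that the $i$-th path must run along row $i$ as far as column $b-a+i$. The unique family has weight $\prod_iY_{i,b-a+i}$.

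(2) The claim holds for $M(\gotM)$ in place of $L(\gotM)$, by \eqref{eq-chi}. An elementary operation multiplies $Y^\gotM$ by the product of the $y_{i,j}$ over $a\leq i<a'$, $b\leq j<b'$. Finally, $L(\gotM)-M(\gotM)$ is a linear combination of the $M(\gotN)$ with $\gotN\neq\gotM$ obtained by such operations.
\end{proof}

By (1), the image of $\chi$ contains $|\mathcal{T}|$ algebraically independent elements. Hence $\chi$ is injective, and we drop it from the notation. We then have
\[
Y_p=x_p/x_{p+d_3},\qquad y_p=B_p/A_p,
\]
so that $\chi$ is the Laurent expansion in the $x_p$. The exponent of $x_p$ in $Y^\gotM$ is $\gotM(p)-\gotM(p-d_3)$. By (2), the multisegment of an irreducible representation can be read from the leading monomial of its expansion.

\subsection{Multiplicities as coefficients}
We say that a Laurent monomial is \textit{positive} if it has nonnegative exponents in all the $x_p$. By Theorem \ref{thm-kkko} and Lemma \ref{lem-chi}(2), a positive monomial has the form $Y^\gotN$ and is equal to $L(\gotN)$.

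\begin{lemma}\label{lem-stable}
Let $D\subseteq\{(a,b)\in\mathcal{T}:b<r\}$. Suppose that $Y^\gotM y^{E}$ is positive for every $E\subseteq D$, and write $Y^\gotN=Y^\gotM y^D$. Then $m(L(\gotN),M(\gotM))$ is the coefficient of $Y^\gotN$ in $M(\gotM)$.
\end{lemma}

\begin{proof}
Let $L(\gotN')$ be a composition factor of $M(\gotM)$ whose expansion involves $Y^\gotN$. Both $Y^{\gotN'}/Y^\gotM$ and $Y^\gotN/Y^{\gotN'}$ are products of $y_p$'s. Since the $y_p$ are independent, $Y^{\gotN'}=Y^\gotM y^E$ for some $E\subseteq D$. Hence $L(\gotN')$ is the single monomial $Y^{\gotN'}$, and $\gotN'=\gotN$.
\end{proof}

\begin{lemma}\label{lem-read}
Let $z_p\in\R$, $p\in I$, be algebraically independent, and let $V\subseteq I$. For $c\in V$ let $z'_c\in\R$ be such that $z_cz'_c$ is an integer polynomial in the $z_p$ with $p\notin V$. Assume that every monomial in the $z_p$ and the $z'_c$ that does not involve both $z_c$ and $z'_c$, for any $c$, is the class of an irreducible representation.

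Suppose that $\pi$ is an integer polynomial in the $z_p$ and the $z'_c$, and that $\sigma$ is a monomial in the $z_p$. Then $m(\sigma,\pi)$ is the coefficient of $\sigma$ in the Laurent expansion of $\pi$ in the $z_p$.
\end{lemma}

\begin{proof}
Using the expressions for the $z_cz'_c$, write $\pi$ as a combination of monomials of the stated kind. They are irreducible classes. If one of them involves $z'_c$, then every term of its Laurent expansion has a negative exponent of $z_c$. So it differs from $\sigma$ and does not contribute to the coefficient of $\sigma$.
\end{proof}

\subsection{An upper bound}
Recall that $\GapP$ consists of the differences of two $\shP$ functions. It is closed under exponentially long sums and polynomially long products \cite{FFK}. The following is a routine consequence of the standard recursions.

\begin{proposition}\label{prop-upper}
The coefficients of $P_{x,w}$, for $x,w\in S_n$, and the multiplicities $m(\sigma,\pi_1\times\pi_2)$ are $\GapP$ functions.
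\end{proposition}

\begin{proof}
Unfolding the recursion for the $R$-polynomials \cite{KL} along a reduced word shows that their coefficients are in $\GapP$. For $x<w$, the polynomial $P_{x,w}$ is the part of degree less than $(\ell(w)-\ell(x))/2$ of $-\sum_{x<u\leq w}R_{x,u}P_{u,w}$. Iterating, we write a coefficient of $P_{x,w}$ as a signed sum, over chains in the Bruhat order and choices of degrees, of products of coefficients of $R$-polynomials. The chains have length at most $\binom n2$, so the first claim follows.

The entries of the inverse of the unitriangular matrix \eqref{eq-kl} are again signed sums over such chains. To obtain $m(\sigma,\pi_1\times\pi_2)$, expand $\pi_1$ and $\pi_2$ in standard modules, multiply, and apply \eqref{eq-kl}.
\end{proof}

\section{Products of two $\square$-irreducible representations}\label{sect-np}

\subsection{A decomposition rule}
Give the point $(a,b)\in\Z^2$ the \textit{class} $a+b\bmod3$. Each step $d_i$ raises the class by one. The points of classes $0$ and $1$, with $c$ joined to $c+d_i$ for $c$ of class $0$, form a hexagonal lattice $\mathbb{H}$.

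A \textit{system} is a finite bipartite graph $H$ with parts $V$ (the variables) and $K$ (the clauses), together with a coloring $\col:K\to\{1,2\}$. We require all the variables to have degree $2$ or $3$, and all the clauses to have degree $1$, $2$ or $3$. For $\alpha:V\to\{1,2\}$ let $t_q(\alpha)$ be the number of neighbors $c$ of the clause $q$ with $\alpha(c)=\col(q)$. Put
\[
N(H)=\sum_{\alpha:V\to\{1,2\}}\ \prod_{q\in K}t_q(\alpha).
\]
Thus $N(H)$ counts the assignments $\alpha$ together with a choice, for each clause, of a neighbor that satisfies it.

\begin{theorem}\label{thm-rule}
Let $H$ be a system which is an induced subgraph of $\mathbb{H}$, with $V$ of class $0$ and $K$ of class $1$. Suppose that it lies in the region $2\leq a<b\leq r-1$. Write $K_j=\col^{-1}(j)$, and define
\begin{align*}
Y^{\gotM_j}&=\prod_{c\in V}\frac{A_c}{x_c}\ \prod_{q\in K_j}\Big(\frac{A_q}{x_q}\Big)^{\deg q}\prod_{q\in K\setminus K_j}x_q^{\deg q}\qquad(j=1,2),\\
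Y^{\gotN}&=\prod_{c\in V}\frac{A_cB_c}{x_c^2}\ \prod_{q\in K}A_qB_q^{\deg q-1}.
\end{align*}
Then $\gotM_1,\gotM_2,\gotN$ are multisegments, the representations $L(\gotM_1),L(\gotM_2),L(\gotN)$ are $\square$-irreducible, and
\[
m\big(L(\gotN),\,L(\gotM_1)\times L(\gotM_2)\big)=N(H).
\]
\end{theorem}

\begin{proof}
\textit{The two factors.} Fix $j$. For $c\in V$ let $J=J_j(c)$ be the set of neighbors of $c$ in $K_j$. Mutate the initial seed at all the points of $K_j$, which are pairwise non-adjacent in the quiver. At $q\in K_j$ the incoming arrows start in class $0$ and the outgoing arrows end in class $2$. So, apart from the reversal of the arrows at $K_j$, only arrows from class $0$ to class $2$ are added. In particular the points of $V$ remain pairwise non-adjacent, and we may now mutate at all of them independently.

Before $2$-cycles are cancelled, the arrows into $c$ come from $J$ and from the points $c-d_i$. The arrows out of $c$ go to the points $c+d_i\notin J$, and to the points $q+d_l$ with $q\in J$. Cancelling $2$-cycles divides both terms of the exchange relation by one monomial in variables of class $2$. These variables are never mutated. Hence
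\begin{equation}\label{eq-u}
u_{c,j}:=\frac1{x_c}\Big(A_c\prod_{q\in J}x'_q+B_c\prod_{q\in J}\frac{B_q}{x_q}\Big)
=\frac{A_c}{x_c}\prod_{q\in J}\frac{A_q}{x_q}\cdot F_{c,j}
\end{equation}
is a monomial in the final cluster, where
\[
F_{c,j}=\prod_{q\in J}(1+y_q)+y_c\prod_{q\in J}y_q .
\]
The variables $x_q$ with $q\in K\setminus K_j$ also belong to the final cluster. By Theorem \ref{thm-kkko},
\[
\pi_j:=\prod_{c\in V}u_{c,j}\prod_{q\in K\setminus K_j}x_q^{\deg q}=Y^{\gotM_j}\prod_{c\in V}F_{c,j}
\]
is the class of a $\square$-irreducible representation. Lemma \ref{lem-chi}(2) shows that it is $L(\gotM_j)$.

\textit{The target.} We have
\begin{equation}\label{eq-target}
Y^\gotN=Y^{\gotM_1+\gotM_2}\prod_{c\in V}y_c\prod_{q\in K}y_q^{\deg q-1}.
\end{equation}
In the definition of $Y^\gotN$, a variable $x_c$ with $c\in V$ occurs in $A_q$ exactly when $q$ is a neighbor of $c$, and it occurs in no other numerator. Its exponent is therefore $\deg c-2\geq0$. So $Y^\gotN$ is positive, and it equals the $\square$-irreducible class $L(\gotN)$.

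\textit{The multiplicity is a coefficient.} For $q\in J$ the monomial $A_q$ is divisible by $x_c$. Hence $\prod_{q\in J}(A_q+B_q)=\prod_{q\in J}B_q+x_cf$ for a polynomial $f$ in the $x_p$. By \eqref{eq-u},
\[
u_{c,j}\prod_{q\in J}x_q=x'_c\prod_{q\in J}B_q+A_cf .
\]
The product of the left-hand sides, over all $c$ and $j$, is $\pi_1\pi_2$. So $\pi_1\pi_2$ is a polynomial in the $x_p$ and the $x'_c$, $c\in V$. Since $V$ is an independent set of the initial quiver, Theorem \ref{thm-kkko} shows that Lemma \ref{lem-read} applies with $z_p=x_p$. By \eqref{eq-target}, the desired multiplicity is the coefficient of $\prod_cy_c\prod_qy_q^{\deg q-1}$ in $\prod_cF_{c,1}F_{c,2}$.

\textit{The coefficient.} For each $c$, exactly one of $F_{c,1},F_{c,2}$ must contribute its term containing $y_c$. Let $\alpha(c)$ be the index of the other one. For a fixed $\alpha$, the part of the product that involves $y_q$ is
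\[
(1+y_q)^{t_q(\alpha)}\,y_q^{\deg q-t_q(\alpha)} .
\]
Its coefficient of $y_q^{\deg q-1}$ is $t_q(\alpha)$. Summing over $\alpha$ gives $N(H)$.
\end{proof}

\subsection{Subdividing and drawing a system}
Let $H$ be a system and let $\ell=4k+1$. Define a system $H^{(\ell)}$ by replacing each edge $qc$ of $H$ with a path
\[
q,\ c_1,\ q_1,\ c_2,\ q_2,\ \dots,\ c_{2k},\ q_{2k},\ c
\]
of length $\ell$. The new clause $q_i$ has the color of $q$ for even $i$, and the other color for odd $i$.

\begin{lemma}\label{lem-subdiv}
We have $N(H^{(\ell)})=\sum_{\alpha:V\to\{1,2\}}\prod_{q\in K}t_q(\alpha)\,\ell^{\,t_q(\alpha)-1}$.
\end{lemma}

\begin{proof}
Fix $\alpha$ on $V$, and fix the edge along which each $q\in K$ makes its choice. We count the ways to complete the assignment and the choices along one path. Each $c_i$ can be chosen by at most one of its two neighbors, since they have different colors, and being chosen determines its value.

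If $q$ chooses $c_1$, then every $q_i$ must choose its successor on the path. There is one completion if $\alpha(c)=\col(q)$, and there is none otherwise.

Suppose that $q$ does not choose $c_1$. In one completion every $q_i$ chooses $c_i$. In the others there is an index $1\leq i\leq2k$ such that $q_1,\dots,q_{i-1}$ choose their predecessors and $q_i,\dots,q_{2k}$ choose their successors. This requires $\alpha(c)=\col(q)$ and leaves the value of $c_i$ free. The total is $4k+1=\ell$ if $\alpha(c)=\col(q)$, and $1$ otherwise.
\end{proof}

\begin{lemma}\label{lem-draw}
Given a planar system $H$, one can find in polynomial time an integer $\ell\equiv1\pmod4$ and an embedding of $H^{(\ell)}$ as an induced subgraph of $\mathbb{H}$, with variables of class $0$ and clauses of class $1$. Both $\ell$ and the diameter of the image are polynomially bounded.
\end{lemma}

\begin{proof}
Let $s$ be the number of vertices of $H$. Take a drawing as in (C3), dilate it by a large factor $\Lambda$, and superimpose a copy of $\mathbb{H}$ made of regular hexagons with unit sides.

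Move each vertex to a nearby lattice point of the required class, and replace each edge by a lattice path that stays within a bounded distance of it. At a vertex the paths leave along different lattice edges, in their original cyclic order. Within a disc of bounded radius they can be led apart to their original directions, in such a way that no lattice edge joins two of them. Outside these discs different paths are not adjacent. After shortcutting chords within each path, we have an induced subdivision of $H$. All its paths have odd length $O(s^2\Lambda)$.

It remains to equalize the lengths. Each edge of the dilated drawing contains a straight stretch of length $\Lambda$. The disc of radius $\Lambda/4$ about its midpoint meets no other path. Inside this disc, fold the path back and forth in parallel zigzag runs, spaced a fixed distance apart. By choosing the number of folds and the depth of the last one, we can add any prescribed length up to $\varepsilon\Lambda^2$, within a bounded even error. Here $\varepsilon>0$ is an absolute constant. The error is corrected by detours placed apart from each other on a zigzag run. A detour replaces two consecutive edges by the other four sides of their hexagon; it adds $2$ to the length and creates no chord.

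When $\Lambda$ is a sufficiently large constant multiple of $s^2$, the available gain $\varepsilon\Lambda^2$ exceeds twice the length of every path. So all the paths can be brought to a common length $\ell\equiv1\pmod4$.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm-sat}
Let $\varphi$ be a planar one-in-three formula with $h$ clauses. One can construct in polynomial time a positive integer $\ell$ and the multisegments of $\square$-irreducible representations $\pi_1,\pi_2,\sigma$ such that
\[
m(\sigma,\pi_1\times\pi_2)=(2\ell)^h\cdot\#\{\text{solutions of }\varphi\}.
\]
\end{theorem}

\begin{proof}
We may assume that every variable occurs in $\varphi$. Replace each clause $\{l_1,l_2,l_3\}$ by the four disjunctions
\[
l_1\vee l_2\vee l_3,\qquad \neg l_1\vee\neg l_2,\qquad \neg l_2\vee\neg l_3,\qquad \neg l_3\vee\neg l_1 .
\]
The incidence graph remains planar, since each short disjunction can be drawn alongside two edges of the long one. The satisfying assignments of the new formula are the solutions of $\varphi$. In a solution, exactly one of the four disjunctions has two true literals, and the other three have one each.

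We turn this formula into a planar system $H$. The disjunctions become clauses of color $1$. A Boolean variable $X$ with $e$ occurrences is replaced by a cycle of length $4e$, on which $2e$ variables alternate with $2e$ clauses, and the colors of the clauses alternate. Each variable on the cycle satisfies exactly one of its two neighbors on the cycle. So all the clauses of the cycle are satisfied only when each is satisfied exactly once. This happens for precisely two assignments, in both of which the values alternate along the cycle. We identify them with the two truth values of $X$.

Split the variables on the cycle into $e$ consecutive pairs, one for each occurrence of $X$, in the planar cyclic order. In each pair, one variable has the value $1$ exactly when $X$ is true, and the other exactly when $X$ is false. Join the clause of the occurrence to the appropriate one.

The result is a planar system $H$. Take $\ell$ from Lemma \ref{lem-draw}. By Lemma \ref{lem-subdiv}, each solution of $\varphi$ contributes $(2\ell)^h$ to $N(H^{(\ell)})$, and no other assignment contributes. Translate the embedded copy of $H^{(\ell)}$, preserving classes, into the region of Theorem \ref{thm-rule} for a polynomially bounded $r$, and apply that theorem.

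Each of the three multisegments is an explicit integer combination of the $\gotS(p)$ with bounded coefficients. So they have polynomial size and are computed in polynomial time.
\end{proof}

Together with (C1), this gives the following.

\begin{corollary}\label{cor-np}
Theorem \ref{main-1} holds.
\end{corollary}

\section{Networks on the square grid}\label{sect-net}

A \textit{grid model} consists of the following data, with integer entries.
\begin{enumerate}
\item[(a)] For each set $S$ of two or three of the four grid directions, a tensor $\Theta_S\in(\mathbb{C}^2)^{\otimes S}$. We assume that it can be brought to the \textit{equality tensor} $v_0^{\otimes S}+v_1^{\otimes S}$, where $v_0,v_1$ is the standard basis, by changes of basis in the separate factors.
\item[(b)] For each of the two axes, a family of $2\times2$ matrices $T(w)=T_0(1+wN)$. We assume that $T_0$ is invertible, that $N\neq0=N^2$, and that the lines $\im N$, $T_0\im N$, $T_0^2\im N$ are distinct.
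\end{enumerate}
For $|S|=2$, condition (a) says that $\Theta_S$ is an invertible matrix. For $|S|=3$, let $M_0,M_1$ be the two slices of $\Theta_S$ along one factor. Then (a) holds if the quadratic form $\det(\alpha M_0+\beta M_1)$ has two distinct linear factors, since the two slices can then be diagonalized simultaneously.

A \textit{network with $s$ parameters} is a finite subgraph $G$ of the square grid with all degrees $2$ or $3$, in which every edge is labelled by six indices $i_1,\dots,i_6\in\{1,\dots,s\}$. Place $\Theta_S$ at each vertex whose edges have the directions $S$. Place the matrix $T(t_{i_1})\cdots T(t_{i_6})$ on each edge, with its rows indexed by the left or lower end. Contracting everything gives a polynomial $Z_G\in\Z[t_1,\dots,t_s]$.

\begin{proposition}\label{prop-net}
For every grid model there is an $s$ such that computing $Z_G$, for networks with $s$ parameters, is $\shP$-hard.
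\end{proposition}

\begin{proof}
Put $N_i=T_0^iNT_0^{-i}$. Then
\[
T(w_1)T(w_2)T(w_3)=(1+w_1N_1)(1+w_2N_2)(1+w_3N_3)\,T_0^3 .
\]
The nilpotent matrices $N_1,N_2,N_3$ have distinct images, so they span $\mathfrak{sl}_2$. Hence these products cover $\Omega\, T_0^3$ for a dense open subset $\Omega$ of $SL_2(\overline{\mathbb{Q}})$. A product of two dense open subsets is the whole group. Therefore every matrix in $GL_2(\overline{\mathbb{Q}})$ is a nonzero multiple of a product $T(w_1)\cdots T(w_6)$ with algebraic $w_i$.

Let $\Gamma$ be a planar $3$-regular graph. By (C3), a subdivision $G$ of $\Gamma$ is a subgraph of the grid. Write each $\Theta_S$ as an equality tensor with invertible matrices over $\overline{\mathbb{Q}}$ attached to its legs. On an edge of $G$ we can choose $w_1,\dots,w_6$ so that the product of the edge matrix with the two adjacent leg matrices is a nonzero multiple of either
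\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
Make the second choice on one grid edge of each edge of $\Gamma$, and the first choice elsewhere. The contraction is then the number of independent sets of $\Gamma$, multiplied by a known product of the nonzero scalars.

The six numbers and the scalar on an edge depend only on its axis, on the sets $S$ at its two ends, and on the choice made. There are finitely many cases. So the numbers come from a fixed list $\omega_1,\dots,\omega_s$, and they and the scalars lie in a fixed number field. Labelling the edges accordingly, we recover the number of independent sets from $Z_G(\omega_1,\dots,\omega_s)$ in polynomial time. Now apply (C2).
\end{proof}

\section{Kazhdan--Lusztig polynomials}\label{sect-kl}

\subsection{Tilings}
For a finite set $D\subseteq\Z^2$ and a function $W$ on $D$, put
\[
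Z(D,W)=\sum_{\tau}\ \prod_{\lambda\in\tau}W(\text{corner of }\lambda).
\]
Here $\tau$ runs over the partitions of $D$ into nonempty Young diagrams.

\begin{theorem}\label{thm-tilings}
Let $D\subseteq[1,k]\times[k+1,2k]$ and $r=2k+1$. Let $\gotM$ be a multisegment on $\mathcal{T}$ with $\gotM(p)\geq\gotM(p-d_3)+3$ for all $p\in\mathcal{T}$. Define $\gotN$ by $Y^\gotN=Y^\gotM y^D$, and put $W(c)=\gotM(c-d_3)$ for $c\in D$. Then
\[
m(L(\gotN),M(\gotM))=Z(D,W).
\]
\end{theorem}

\begin{proof}
Every $x_p$ has exponent at least $3$ in $Y^\gotM$. It occurs in the denominators of at most three of the $y_q=B_q/A_q$. So Lemma \ref{lem-stable} applies, and the multiplicity is the coefficient of $y^D$ in $M(\gotM)/Y^\gotM$.

By \eqref{eq-chi}, this coefficient counts the ways to choose a Young diagram for each segment of $\gotM$ so that the diagrams partition $D$. The segment $c-d_3$ contributes diagrams with corner $c$. By the position of $D$, the rectangle in \eqref{eq-chi} imposes no condition on a diagram inside $D$. Distinct tiles have distinct corners, and a tile with corner $c$ can be assigned to any of $\gotM(c-d_3)$ segments.
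\end{proof}

The weights in Theorem \ref{thm-tilings} are large and decrease along the diagonals. Interpolation removes this restriction.

\begin{proposition}\label{prop-interp}
Fix $s$. Let $D\subseteq[1,k]\times[k+1,2k]$, and let $W:D\to\{t_0,\dots,t_s\}$ assign an indeterminate to each point. Given an oracle for the values $P_{x,w}(1)$, the polynomial $Z(D,W)$ can be computed in time polynomial in $k$.
\end{proposition}

\begin{proof}
Extend $W$ by zero. Let $u$ be a further parameter, and for $p=(a,b)\in\mathcal{T}$ put
\[
\gotM(p)=u\,(r+1-b)+W(p+d_3).
\]
The corresponding tiling sum is a polynomial in $t_0,\dots,t_s,u$ of degree at most $|D|$. At $u=0$ it is $Z(D,W)$.

For integers $0\leq t_i\leq|D|$ and $|D|+3\leq u\leq2|D|+3$, the multisegment $\gotM$ has polynomial size and satisfies the hypothesis of Theorem \ref{thm-tilings}. By that theorem and \eqref{eq-kl}, one call to the oracle evaluates the polynomial at such a point. These $(|D|+1)^{s+2}$ values determine it.
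\end{proof}

\subsection{Tilings as a grid model}
In this subsection we rotate the plane by $180^\circ$, so that a Young diagram extends upward and to the right from its corner.

Given a tiling, attach two bits to each point $p$. Let $\rho_p=1$ if $p$ lies in the same tile as its lower neighbor, and let $\upsilon_p=1$ if $p$ lies in the same tile as its left neighbor. We regard $\rho_p$ as an output of $p$ to the right, and $\upsilon_p$ as an output upward. Accordingly, $p$ receives the inputs $\lambda_p=\rho_{p-e_1}$ from the left and $\delta_p=\upsilon_{p-e_2}$ from below. Inputs from outside $D$ are $0$.

Each of the three conditions
\[
\upsilon_p=\lambda_p=1,\qquad \rho_p=\delta_p=1,\qquad \rho_p=\upsilon_p=1
\]
says that the $2\times2$ block with upper right point $p$ lies in a single tile. So they are equivalent. Conversely, consider any system of bits that joins only points of $D$ and for which these conditions are equivalent at every $p$. It comes from a unique tiling. Indeed, add the points in order of increasing coordinate sum. Each new point starts a tile, or extends the bottom row of a tile, or extends its left column, or fills a position whose left and lower neighbors lie in one tile.

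A point $p$ is a corner exactly when $\rho_p=\upsilon_p=0$. So $Z(D,W)$ is a sum, over the bits, of products of local weights. With $w=W(p)$, the local weight is
\begin{equation}\label{eq-local}
\begin{array}{c|cccc}
(\rho,\upsilon)&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
\text{weight}&w&[\lambda=0]&[\delta=0]&[\lambda=\delta=1]
\end{array}
\end{equation}
where a bracket is $1$ or $0$ according as the statement in it holds or fails.

For a set $S$ of directions, define $\Theta_S(w)$ from \eqref{eq-local} by setting the inputs outside $S$ to $0$ and summing over the outputs outside $S$. We name the directions by their bits. The table is symmetric under $(\lambda,\rho)\leftrightarrow(\delta,\upsilon)$. Up to this symmetry, the cases with $|S|=2$ are as follows.
\[
\Theta_{\lambda\rho}=\begin{pmatrix}w+1&1\\w&1\end{pmatrix},\qquad
\Theta_{\lambda\upsilon}=\begin{pmatrix}w+1&1\\w+1&0\end{pmatrix},
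\]
\[
\Theta_{\rho\upsilon}=\begin{pmatrix}w&1\\1&0\end{pmatrix},\qquad
\Theta_{\lambda\delta}=\begin{pmatrix}w+2&w+1\\w+1&w+1\end{pmatrix}.
\]
There are two cases with $|S|=3$. The slices of $\Theta_{\lambda\rho\upsilon}$ along $\lambda$, and those of $\Theta_{\lambda\delta\rho}$ along $\rho$, give
\[
\det\left(\alpha\begin{pmatrix}w&1\\1&0\end{pmatrix}+\beta\begin{pmatrix}w&0\\1&0\end{pmatrix}\right)=-\alpha(\alpha+\beta),
\]
\[
\det\left(\alpha\begin{pmatrix}w+1&w+1\\w&w\end{pmatrix}+\beta\begin{pmatrix}1&0\\1&1\end{pmatrix}\right)=\beta(w\alpha+\beta).
\]
Hence the tensors $\Theta_S(1)$ satisfy condition (a) of Section \ref{sect-net}. For both axes take
\[
T(w)=\Theta_{\lambda\rho}(w)=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\]
The three lines in condition (b) are spanned by $(0,1)$, $(1,1)$ and $(2,1)$. So we have a grid model.

\begin{corollary}\label{cor-kl}
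Theorem \ref{main-2} holds.
\end{corollary}

\begin{proof}
Let $G$ be a network with $s$ parameters for this model. Dilate it by $7$, and let $G'$ be the set of lattice points on the dilated graph. Two points of $G'$ are adjacent only along an edge of that graph, and each edge has six interior points. Let $D$ be a square containing $G'$ in its interior.

Give the six interior points of an edge the weights $t_{i_1},\dots,t_{i_6}$ prescribed by its label. Give the vertices of the dilated graph the weight $t_{s+1}$, and give all the points of $D\setminus G'$ the weight $t_0$. The coefficient of $t_0^{|D\setminus G'|}$ in $Z(D,W)$ is the sum over the tilings in which every point outside $G'$ is a corner.

By \eqref{eq-local}, such a point outputs zeros and imposes no condition on its inputs. Therefore this coefficient, evaluated at $t_{s+1}=1$, is $Z_G$. After rotating back and translating $D$, we can compute it by Proposition \ref{prop-interp}. Proposition \ref{prop-net} finishes the proof.
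\end{proof}

\section{Products of Speh representations}\label{sect-speh}

For a pair $p=(a,b)$ of positive integers, put $z_p=U(p,0)$ if $a+b$ is even, and $z_p=U(p,1)$ if $a+b$ is odd. For a fixed $a$, the multisegment of $z_{(a,b+1)}$ is obtained from that of $z_{(a,b)}$ by adding one new segment with $a$ points. So these multisegments are linearly independent. By \eqref{eq-irr}, distinct monomials in the $z_p$ are distinct irreducible classes. In particular the $z_p$ are algebraically independent.

Let $H$ be a finite subgraph of the grid $(2\Z)^2$, with vertex set $V$, all degrees at least $2$, and all coordinates at least $4$. Call the points $c\pm e_1$ and $c\pm e_2$ the \textit{arms} of $c\in V$, and let $Q$ be the set of all arms. We identify the edges of $H$ with their midpoints, which form a subset $E\subseteq Q$. Choose integers $k_q\geq0$ for $q\in E$, and put $k_q=0$ for $q\in Q\setminus E$. Define
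\[
\pi_1=\prod_{c\in V}U(c,-2)\prod_{q\in Q}U(q,-1)^{k_q},\qquad
\pi_2=\prod_{c\in V}U(c,2)\prod_{q\in Q}U(q,1)^{k_q+2}.
\]
Both are irreducible, by \eqref{eq-irr}.

An arm $q$ has two neighbors with even coordinates and two with odd coordinates. Let $\alpha_q$ be the product of the $z_p$ over the first two, and $\beta_q$ the product over the last two. For $c\in V$ let $\gamma_c$ be the product of the four $z_{c\pm e_1\pm e_2}$. Put
\[
\kappa=\prod_{c\in V}\frac{\gamma_c}{z_c^2}\prod_{q\in Q}\beta_q^{k_q}z_q^2,\qquad
\sigma=\kappa\prod_{q\in E}\frac{\alpha_q}{\beta_q}.
\]
The monomial $\sigma$ has nonnegative exponents. Indeed, the exponent at $c\in V$ is $\deg c-2$. At the center of a square of the grid $(2\Z)^2$, it is at least the number of corners of the square in $V$ minus the number of its sides in $E$, and this is nonnegative. Thus $\sigma$ is an irreducible product of Speh representations.

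\begin{theorem}\label{thm-speh}
For $\epsilon:V\to\{1,2\}$ and an edge $q\in E$ parallel to $e_i$, let $n_q(\epsilon)$ be the number of ends $c$ of $q$ with $\epsilon(c)=i$. Then
\[
m(\sigma,\pi_1\times\pi_2)=\sum_{\epsilon:V\to\{1,2\}}\ \prod_{q\in E}\big(k_q+n_q(\epsilon)\big).
\]
\end{theorem}

\begin{proof}
For $c\in V$ write $h_{c,i}=z_{c-e_i}z_{c+e_i}$ and $z'_c=U(c,2)$. Note that $\beta_{c-e_i}\beta_{c+e_i}=\gamma_c$ for $i=1,2$. Relation \eqref{eq-T} gives
\[
z_cz'_c=h_{c,1}+h_{c,2},\qquad z_q\,U(q,-1)=\alpha_q+\beta_q,
\]
\[
z_c\,U(c,-2)=\sum_{i=1}^2\frac{(\alpha_{c-e_i}+\beta_{c-e_i})(\alpha_{c+e_i}+\beta_{c+e_i})}{h_{c,i}} .
\]
Each $\alpha_{c\pm e_i}$ is divisible by $z_c$. Hence $h_{c,1}h_{c,2}\,U(c,-2)-\gamma_cz'_c$ is a polynomial in the $z_p$. Every point of $Q$ is an arm of at most two vertices. It follows that $\pi_1\pi_2$ is a polynomial in the $z_p$ and the $z'_c$. By \eqref{eq-irr}, the remaining hypothesis of Lemma \ref{lem-read} holds as well. So the multiplicity is the coefficient of $\sigma$ in $\pi_1\pi_2$.

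Put $\eta_q=\alpha_q/\beta_q$ for $q\in Q$, and $\eta_c=h_{c,1}/h_{c,2}$ for $c\in V$. These monomials are multiplicatively independent, because $z_{p+e_1}$ is the only variable in $\eta_p$ with the largest first coordinate. The relations above give
\begin{multline*}
\frac{\pi_1\pi_2}{\kappa}=\prod_{q\in E}(1+\eta_q)^{k_q}\prod_{c\in V}\Big((1+\eta_{c-e_1})(1+\eta_{c+e_1})(1+\eta_c^{-1})\\
+(1+\eta_{c-e_2})(1+\eta_{c+e_2})(1+\eta_c)\Big).
\end{multline*}
We need the coefficient of $\prod_{q\in E}\eta_q$. Let $\epsilon(c)$ record which of the two summands is taken at $c$. The factor involving $\eta_q$, for $q\in E$, is then $(1+\eta_q)^{k_q+n_q(\epsilon)}$. All other factors contribute their constant term $1$.
\end{proof}

\begin{corollary}\label{cor-speh}
Theorem \ref{main-3} holds.
\end{corollary}

\begin{proof}
The sum in Theorem \ref{thm-speh} is a contraction of equality tensors at the vertices of $H$ with matrices on its edges. Up to exchanging the two states, the matrix on an edge $q$ is $T(k_q)$, where
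\[
T(w)=\begin{pmatrix}w&w+1\\w+1&w+2\end{pmatrix}=\begin{pmatrix}0&1\\1&2\end{pmatrix}\left(1+w\begin{pmatrix}-1&-1\\1&1\end{pmatrix}\right).
\]
The three lines in condition (b) of Section \ref{sect-net} are spanned by $(-1,1)$, $(1,1)$ and $(1,3)$. So we have a grid model.

Given a network $G$ with $s$ parameters, let $H$ be a suitable translate of its dilation by $12$. Each edge of $G$ becomes six edges of $H$, on which we put $k_q=t_{i_1},\dots,t_{i_6}$. For integers $0\leq t_i\leq|E|$, the representations $\pi_1,\pi_2,\sigma$ have polynomial size, and Theorem \ref{thm-speh} gives $m(\sigma,\pi_1\times\pi_2)=Z_G(t_1,\dots,t_s)$. Since $Z_G$ has degree at most $|E|$, these values determine it. Apply Proposition \ref{prop-net}.
\end{proof}

\end{document}
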